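# Classification of expectation values and relative entropies under the Shore-Johnson axioms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Shore-Johnson axioms have been used to decide between the ordinary expectation value and the normalized $q$-expectation value, although they were formulated only for the former. Here, both the expectation value and the relative entropy are treated as unknowns, and all consistent pairs on finite state spaces are found without assuming a sum form or differentiability. System independence admits precisely the mixtures of escort averages and forces the inferred distribution to be exponential. Subset independence admits precisely a three-parameter family, which includes power laws. The Tsallis relative entropy satisfies subset independence with exactly two expectation values: the ordinary one and an escort average weighted by the prior. The usual normalized $q$-expectation value requires a different relative entropy.

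## I. INTRODUCTION

Nonextensive statistical mechanics [1] obtains power-law distributions by optimizing a generalized entropy under constraints. Its predictions depend on how the constraints are written, and two prescriptions are in common use. For a quantity with values $\varepsilon_i$, they are the ordinary expectation value and the normalized $q$-expectation value [2],

$$U^{(\rm ord)}=\sum_i p_i\varepsilon_i,\qquad U^{(\rm nor)}=\frac{\sum_i p_i^{\,q}\varepsilon_i}{\sum_j p_j^{\,q}}. \tag{1}$$

Throughout, $q>0$ and $q\ne1$.

Abe and Bagci [3] proposed to settle the choice by the consistency axioms of Shore and Johnson [4]. Through free energy differences, they associated the two prescriptions respectively with

$$I_q[p\|r]=\frac1{q-1}\sum_i p_i\,(p_i^{\,q-1}-r_i^{\,q-1})-\sum_i(p_i-r_i)\,r_i^{\,q-1}, \tag{2}$$

$$K_q[p\|r]=\frac1{q-1}\Big(\sum_i p_i^{\,q}r_i^{\,1-q}-1\Big). \tag{3}$$

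Since only $K_q$ has the Shore-Johnson form $\sum_ip_ih(p_i/r_i)$, they decided in favor of $U^{(\rm nor)}$. That form, however, is only a necessary condition, and it was derived for ordinary constraints. Abe later questioned the applicability of the axioms [5].

For ordinary constraints the situation is now well understood. The strong reading of system independence selects the Kullback-Leibler relative entropy [4,6,7], whereas Uffink's weak reading leaves a one-parameter family [8,9]. Recent treatments are those of Jizba and Korbel [10] and of Trésor, van de Laar and de Vries [11]. In none of these works is the expectation value an unknown. Oikonomou and Bagci [12] argued that escort constraints do not make the Rényi entropy consistent. In response, Jizba and Korbel [13] described the extension of the axioms to generalized constraints as an open problem. They suggested using the escort distribution as the variable, and anticipated a difficulty with subset independence.

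In this paper, we solve this problem for finite state spaces. We allow any continuous, invertible, support-preserving deformation of the averaging weights, together with a relative entropy of arbitrary form, and determine all pairs obeying the axioms. The two independence axioms are solved separately, so the result covers both readings of system independence.

Section II introduces the class of expectation values, and Sec. III studies two families of relative entropies. In Sec. IV, we prove that these families exhaust the solutions of the axioms, and apply the result to $I_q$ and $K_q$. Section V contains the conclusions.

## II. GENERALIZED EXPECTATION VALUES

A system is a finite set $X$ of states with a prior $r$ that is positive, meaning $r_i>0$ for all $i$. Let $\Sigma$ be the set of all distributions on $X$, and let $p^S$ denote $p$ conditioned on $S\subset X$. By an expectation value we mean a prescription

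$$\langle A\rangle_p=\sum_iW_i(p|r)\,A_i, \tag{4}$$

given for every system, whose weights have the following properties:

- (E1) For each $r$, the map $p\mapsto W(p|r)$ is a bijection of $\Sigma$.
- (E2) $W_i(p|r)=0$ if and only if $p_i=0$.
- (E3) $W$ is continuous in $(p,r)$.

Each weight may depend on all components of $p$ and $r$. No relation between different systems is assumed.

The basic examples are the escort distributions

$$P^\theta_i(p|r)=\frac{r_i^{\gamma}(p_i/r_i)^s}{\sum_jr_j^{\gamma}(p_j/r_j)^s},\qquad\theta=(s,\gamma)\in\Theta=(0,\infty)\times\mathbb R. \tag{5}$$

We put $R^\theta=P^\theta(r|r)$. The choices $\theta=(1,1)$ and $(q,q)$ give the two prescriptions in Eq. (1). The choice $(q,1)$ gives the prior-weighted escort distribution, proportional to $p_i^{\,q}r_i^{1-q}$ (cf. Ref. [14]). It agrees with $(q,q)$ when the prior is uniform. Every $P^\theta$ preserves products and commutes with conditioning. We shall also need the mixtures

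$$W^\mu(p|r)=\int d\mu(\theta)\,P^\theta(p|r), \tag{6}$$

where $\mu$ is a probability measure on $\Theta$.

By *data* we mean a finite, possibly empty, list $I$ of constraints

$$\langle A^{(k)}\rangle_p=0\qquad(k=1,\dots,m) \tag{7}$$

such that the equations $\sum_iw_iA_i^{(k)}=0$ have a positive solution $w\in\Sigma$. A constraint $\langle A\rangle=t$ stands for $\langle A-t\rangle=0$. Data that fix all the weights are called *complete*.

For $W^\mu$, all data can be met by an exponential distribution. To see this, let $p_h\propto r_ie^{h_i}$ and define

$$\Phi(h)=\int\frac{d\mu(\theta)}{s}\,\ln\sum_iR_i^\theta e^{sh_i}. \tag{8}$$

For $\gamma=1$, such functions occur as the monotone additive statistics of Ref. [15]. The function integrated against $\mu$ lies between $\min h$ and $\max h$, has gradient $P^\theta(p_h|r)$, and is strictly convex along every nonconstant direction. Dominated convergence gives $\nabla\Phi(h)=W^\mu(p_h|r)$ and $\Phi(\tau h)/\tau\to\max h$ as $\tau\to\infty$.

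We may take the $A^{(k)}$ linearly independent. Because a positive solution exists, $\max_i\lambda\cdot A_i>0$ for every $\lambda\ne0$. The convex function $\Phi(\lambda\cdot A)$ therefore diverges along every ray, and so has compact sublevel sets. Its gradient vanishes at its minimum, which means that

$$\tilde p_i=\frac{r_i\,e^{\lambda\cdot A_i}}{\sum_jr_j\,e^{\lambda\cdot A_j}} \tag{9}$$

satisfies the data.

Taking complete data, we see that $W^\mu$ maps the positive distributions onto themselves. It is injective there by the strict convexity of $\Phi$. The same argument applies to each face of $\Sigma$, so (E1) holds. Property (E2) is evident, and (E3) follows by dominated convergence.

## III. ASSOCIATED RELATIVE ENTROPIES

Let $H[w\|\rho]=\sum_iw_i\ln(w_i/\rho_i)$. The two families of interest are

$$J_\mu[p\|r]=\int\frac{d\mu(\theta)}{s}\,H[P^\theta\|R^\theta], \tag{10}$$

$$J_{\theta,\alpha}[p\|r]=D_\alpha[P^\theta\|R^\theta],\qquad D_\alpha[w\|\rho]=\frac{\sum_iw_i^\alpha\rho_i^{1-\alpha}-1}{\alpha(\alpha-1)}. \tag{11}$$

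Here $\alpha\in\mathbb R$, with $D_1[w\|\rho]=H[w\|\rho]$ and $D_0[w\|\rho]=H[\rho\|w]$. The first family will be paired with $W^\mu$, and the second with $P^\theta$.

**a. Nonnegativity and special cases**

Both functionals take values in $[0,\infty]$ and vanish only at $p=r$. The functional $J_{\theta,\alpha}$ is continuous in $p$, and $J_\mu$ is lower semicontinuous by Fatou's lemma. Up to increasing transformations, $K_q$ occurs twice in the second family:

$$J_{(1,1),q}=\frac{K_q}{q},\qquad J_{(q,1),1/q}=\frac{q^2}{1-q}\Big\{[1+(q-1)K_q]^{-1/q}-1\Big\}. \tag{12}$$

The member $J_{(q,q),1/q}$ is an increasing function of Sundaresan's relative entropy [16]. For a uniform prior and $\alpha>0$, Eq. (11) corresponds to the two-parameter entropies of Ghosh and Basu [17].

**b. Free energy relation**

Since $P_i^\theta(p_h|r)\propto R_i^\theta e^{sh_i}$, we have for all $p$ and $h$

$$J_\mu[p\|r]=\langle h\rangle_p-\Phi(h)+\int\frac{d\mu(\theta)}s\,H\big[P^\theta(p|r)\,\big\|\,P^\theta(p_h|r)\big]. \tag{13}$$

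Choose $h=\lambda\cdot A$ such that $p_h$ satisfies the data. Then the first term vanishes on the constraint set, and the last vanishes only at $p=p_h$. Hence exactly one distribution of the form (9) satisfies the data, and it is the unique minimizer of $J_\mu$.

**c. Convexity**

The function $D_\alpha[w\|\rho]$ is strictly convex in $w$ where it is finite, that is, on all of $\Sigma$ if $\alpha>0$ and on the positive distributions otherwise. Its gradient is $u_\alpha(w_i/\rho_i)$ up to a constant, where

$$u_\alpha(y)=\frac{y^{\alpha-1}-1}{\alpha-1},\qquad u_1(y)=\ln y. \tag{14}$$

The data are linear in $w=P^\theta$, so $J_{\theta,\alpha}$ has a unique minimizer. When this minimizer is positive and $\alpha\ne1$, it is the power law

$$\tilde p_i\propto r_i\,(1+\lambda\cdot A_i)^{1/[s(\alpha-1)]}. \tag{15}$$

**d. Composition and decomposition**

Write $D$ and $D'$ for the values of $D_\alpha$ on two systems. For product distributions,

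$$D_\alpha[w\otimes w'\|\rho\otimes\rho']=D+D'+\alpha(\alpha-1)DD'. \tag{16}$$

This increases in each argument, since $1+\alpha(\alpha-1)D_\alpha>0$. For a partition into subsets $S_k$ with positive total weights $\bar w_k$ and $\bar\rho_k$,

$$D_\alpha[w\|\rho]=D_\alpha[\bar w\|\bar\rho]+\sum_k\bar w_k^{\,\alpha}\bar\rho_k^{\,1-\alpha}D_\alpha[w^{S_k}\|\rho^{S_k}]. \tag{17}$$

## IV. SOLUTION OF THE SHORE-JOHNSON AXIOMS

A *scheme* is a pair $(W,J)$, defined on all finite systems, in which $W$ obeys (E1)-(E3) and $J[p\|r]\in(-\infty,\infty]$ is lower semicontinuous in $p$. With data expressed through $W$, the axioms read as follows.

- *Axiom I* (Uniqueness): For all data $I$, $J$ has exactly one constrained minimizer, the posterior $r\circ I$.
- *Axiom II* (Invariance): Relabeling the states in the prior and in the data relabels the posterior.
- *Axiom III* (System independence): If $I$ and $I'$ refer to two systems, then $(r\otimes r')\circ(I,I')=(r\circ I)\otimes(r'\circ I')$.
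- *Axiom IV* (Subset independence): Let the sets $S_k$ partition $X$. Let $I_k$ be data on $S_k$, written as in Eq. (7), with the observables extended by zero to $X$. Let $M$ prescribe $\langle1_{S_k}\rangle=m_k>0$, where $\sum_km_k=1$. Then $[r\circ(I_1,I_2,\dots,M)]^{S_k}=r^{S_k}\circ I_k$.
- *Axiom V* (No information): Without data, the posterior is $r$.

Axiom III is the strong reading. The weak reading [8,10] requires the product of the posteriors to minimize $J$ only among products of distributions satisfying $I$ and $I'$.

We also consider two optional requirements.

- *Axiom II′* (Splitting of states): Let $\pi:X'\to X$ carry the prior $r'$ to $r$, and let $I'$ be obtained from $I$ by composing the observables with $\pi$. Then $\pi$ carries $r'\circ I'$ to $r\circ I$.
- *Axiom IV′*: If $M$ in Axiom IV instead prescribes the ordinary probabilities $\sum_{i\in S_k}p_i=m_k$, every minimizer of $J$ still has the conditionals $r^{S_k}\circ I_k$.

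Two schemes are called *equivalent* if they have the same $W$ and the same posteriors for all data.

**Theorem.**

**(A)** *A scheme satisfies Axioms I, II, III and V if and only if it is equivalent to $(W^\mu,J_\mu)$ for a probability measure $\mu$ on $\Theta$. The measure is unique, and every posterior has the exponential form (9).*

**(B)** *A scheme with $J$ continuous in $p$ satisfies Axioms I, II, IV and V if and only if it is equivalent to $(P^\theta,J_{\theta,\alpha})$ for some $\theta\in\Theta$ and $\alpha\in\mathbb R$. All these pairs satisfy the weak reading of Axiom III.*

**(C)** *A scheme satisfies Axioms I-V if and only if it is equivalent to $(P^\theta,J_{\theta,1})$ for some $\theta\in\Theta$. In (A), (B) and (C), Axiom II′ holds if and only if $\gamma=1$ ($\mu$-almost everywhere).*

**(D)** *The scheme $(W,K_q)$ satisfies Axioms I, II, IV and V if and only if $W=P^{(1,1)}$ or $W=P^{(q,1)}$. The scheme $(W,I_q)$ satisfies them for no $W$.*

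**(E)** *If Axiom IV′ is added in (B), the solutions up to equivalence are the ordinary expectation value with $D_\alpha[p\|r]$, and $P^{(q,1)}$ with $K_q$. If Axiom III is added as well, only the ordinary expectation value with $H[p\|r]$ remains.*

We shall repeatedly use the following consequence of Axiom I:

(R) If the data $I'$ imply $I$, and $r\circ I$ satisfies $I'$, then $r\circ I'=r\circ I$.

**a. Sufficiency and splitting of states**

Axioms I, II and V hold for both families by Sec. III.

For $(W^\mu,J_\mu)$, the product of two posteriors has the form (9). It satisfies the joint data because each $P^\theta$ factorizes. Section IIIb then gives Axiom III.

For $(P^\theta,J_{\theta,\alpha})$, the data $M$ fix $\bar w$ in Eq. (17), and $I_k$ involves only $w^{S_k}=P^\theta(p^{S_k}|r^{S_k})$. The terms are therefore minimized separately, which is Axiom IV. The weak reading of Axiom III follows from Eq. (16).

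Now let $\gamma=1$ and $p=r\circ I$, and define $p'_a=r'_a\,p_{\pi(a)}/r_{\pi(a)}$. The map $\pi$ carries $P^\theta(p'|r')$ to $P^\theta(p|r)$, so $p'$ satisfies $I'$. In the first family, $p'$ is exponential and hence is the posterior. In the second, Jensen's inequality gives $D_\alpha[w'\|r']\ge D_\alpha[\pi w'\|r]$, with equality at $w'=P^\theta(p'|r')$, so $p'$ is again the posterior. Thus Axiom II′ holds.

Conversely, assume Axiom II′ for a scheme in either family. Split a prior $r$ with rational entries into a uniform $r'$, and let $I$ prescribe the weights $r_i$. Since $r'$ satisfies $I'$, it is the posterior. Hence $r\circ I=r$, that is, $W(r|r)=r$. Applying this to $r=(1/3,2/3)$ and to $r\otimes r$, we find that $1/(1+2^\gamma)$ has $\mu$-mean $1/3$ and mean square $1/9$. Its variance vanishes, so $\gamma=1$.

**b. System independence: the weights**

Assume Axioms I, II, III and V. For a finite family $v=(v_i)$ of points $v_i=(v_{i1},v_{i2})\in\mathbb R^2$, put $r_i\propto e^{v_{i2}}$, $p_i\propto r_ie^{v_{i1}}$ and $w(v)=W(p|r)$. Then $P_i^\theta\propto e^{\theta\cdot v_i}$, and a product of two systems carries the vectors $v_i+v'_j$.

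With complete data, Axiom II shows that $W$ is covariant under relabeling. In particular, states with equal vectors have equal weights. Likewise, Axiom III shows that the weights of a product have the marginals $w(v)$ and $w(v')$. It does not say that these weights factorize.

These properties lead to Eq. (6). This step is a version of the characterization of random coefficients logit by Sandomirskiy, Sung, Tamuz and Wincelberg [18]. We include a proof under the present hypotheses.

Take infinitely many copies of each of the countably many finite sequences $v$ in $\mathbb Q^2$. The weights of their finite products are consistent. By Kolmogorov's extension theorem, they are the joint laws of random states $\xi_{v,n}$, where $n$ labels the copy. The sequence $\xi_n=(\xi_{v,n})_v$ is exchangeable, with values in a compact metric space. By de Finetti's theorem [19], its terms are independent and identically distributed conditionally on a random law. If $\nu^v$ denotes the marginals of that law, the weight of the state $(i_1,\dots,i_n)$ in the product of $v^{(1)},\dots,v^{(n)}$ is

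$$\mathbb E\big[\nu^{v^{(1)}}_{i_1}\cdots\nu^{v^{(n)}}_{i_n}\big]. \tag{18}$$

Let $F$ and $F'$ be the monomials in Eq. (18) for two states of one product that have the same total vector. Doubling the product gives $\mathbb EF^2=\mathbb EFF'=\mathbb EF'^2$, so $F=F'$ almost surely. We discard the null set on which any of these countably many identities fails.

Consider the two-state systems $(0,e_a/N)$, where $e_1,e_2$ are the unit vectors, and denote their random laws by $(\nu_0,\nu_1)$. Let $\Omega_N$ be the event that both laws are positive. By (E3), $\mathbb E[\nu_0\nu_1]\to1/4$ as $N\to\infty$. Since $\nu_0\nu_1\le1/4$, the probability of $\Omega_N$ tends to one.

On $\Omega_N$, define $\theta_a=N\ln(\nu_1/\nu_0)$ for $a=1,2$. If $v$ lies in the lattice $(\mathbb Z/N)^2$, any difference $v_i-v_j$ can be compensated by adjoining copies of these two-state systems. The identity $F=F'$ then gives

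$$\nu_i^v=\nu_j^v\,e^{\theta\cdot(v_i-v_j)}. \tag{19}$$

In particular, $\nu^v$ is positive. Along $N=k!$, the events $\Omega_N$ therefore decrease, and the definitions of $\theta$ agree. Each of these events must then have probability one. With $\mu$ the law of $\theta$, Eqs. (18) and (19) give Eq. (6) for rational $v$, and by continuity for all positive $p$ and $r$.

For two states with uniform prior, $W_1=\int d\mu\,z^s/(1+z^s)$ with $z=p_1/p_2$. By (E2) and (E3), this tends to zero with $z$, so $\mu$ gives no mass to $s\le0$. Equation (6) now extends to all $p$ by continuity. Finally, products of the systems $(0,e_a)$ determine all joint moments of the bounded variables $1/(1+e^s)$ and $1/(1+e^\gamma)$. Hence $\mu$ is unique.

**c. System independence: the posterior**

We adapt the argument of Tikochinsky, Tishby and Levine [20] on repeated experiments. Let $I$ be $\langle A\rangle=t$, where the vector observable $A$ has rational values and $t$ is real. Put $p=r\circ I$ and $x_i=p_i/r_i$. Take a nonzero integer vector $n$ with

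$$\sum_in_i=0,\qquad\sum_in_iA_i=0. \tag{20}$$

Let $n^\pm$ be its positive and negative parts, and let $N=\sum_in_i^+$. Choose states $a,b\in X^N$ with occupation numbers $n^+$ and $n^-$. Adjoin a two-state system whose prior $r'$ makes $(a,0)$ and $(b,1)$ equally probable under $r^{\otimes N}\otimes r'$.

On $X^N\times\{0,1\}$, prescribe only that the sum of $A$ over the copies has expectation $Nt$. By Axioms I and II, the posterior is symmetric in the copies, and by Eq. (6) so are its weights. Each copy therefore satisfies $I$. By (R) and Axioms III and V, the posterior is $p^{\otimes N}\otimes r'$.

Exchanging the two states $(a,0)$ and $(b,1)$ preserves both the prior and the summed observable. Their posterior probabilities are thus equal, which gives

$$\prod_ix_i^{\,n_i^+}=\prod_ix_i^{\,n_i^-}\qquad(0^0=1). \tag{21}$$

Suppose that some $p_i$ vanishes. Let $w'$ be positive weights satisfying $I$. The vector $w'-W(p|r)$ is a real solution of Eq. (20), and it is positive wherever $p_i=0$. Rational solutions are dense among real ones, so there is an integer solution with the same property. For it, only the left-hand side of Eq. (21) vanishes, which is a contradiction.

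Hence $p$ is positive, and $\ln x$ is orthogonal to all solutions of Eq. (20). It is therefore a combination of a constant and the components of $A$, which is Eq. (9).

Now let $I$ be $\langle A\rangle=0$ with real, linearly independent components, and let $p=r\circ I$. Choose rational observables $B_l\to A$ and put $A_l=B_l-\langle B_l\rangle_p$, so that $A_l\to A$.

By Sec. II, $\Phi(\lambda\cdot A)>1$ on a large sphere, whereas $\Phi(0)=0$. For large $l$, the function $\Phi(\lambda\cdot A_l)$ therefore has a stationary point $\lambda_l$ inside that sphere. The corresponding exponential distribution $p^{(l)}$ is positive and satisfies $\langle A_l\rangle=0$. By the rational case and Sec. IIIb, it is the posterior for these data. Since $p$ also satisfies them,

$$J[p^{(l)}\|r]\le J[p\|r]. \tag{22}$$

A subsequence of $p^{(l)}$ converges to a distribution $\tilde p$ of the form (9) that satisfies $I$. Lower semicontinuity gives $J[\tilde p\|r]\le J[p\|r]$, so $p=\tilde p$ by Axiom I. This proves (A).

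**d. Subset independence: the weights**

Assume Axioms I, II, IV and V. Let $p$ be positive and $w=W(p|r)$. Partition $X$ into a set $S$ and single states. Prescribe the weights $w^S$ on $S$, and take $M$ from $w$. These data determine $p$, so Axiom IV yields

$$W(p^S|r^S)=W(p|r)^S. \tag{23}$$

Distortions that commute with conditioning are known to be weighted powers [21]. Here the argument is short. In the notation of subsection b, two-element subsets and Axiom II give $\ln(w_i/w_j)=L(v_i-v_j)$, with one continuous function $L$ on $\mathbb R^2$. Three-state systems show that $L$ is additive, and hence linear. Properties (E2) and (E3) force $s>0$ and give $W=P^\theta$ on all of $\Sigma$.

Continuity of $J$ has not been used. Together with (A) and the uniqueness of $\mu$, this proves the classification in (C).

**e. Subset independence: the posterior**

Now let $J$ be continuous. Consider one constraint $\langle A\rangle=t$ with $\min A<t<\max A$.

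The posterior is continuous in $(A,t)$. Indeed, any weights satisfying the constraint can be made to satisfy a nearby one by admixing a small weight at a state where $A$ is largest or smallest. Every limit of posteriors is therefore a minimizer, and Axiom I applies.

Describe a positive posterior by its *profile* $g_i=s\ln(p_i/r_i)$, taken modulo an additive constant, so that $w_i\propto r_i^\gamma e^{g_i}$. At $t_0=\langle A\rangle_r$, the profile is zero. Let $T$ be the largest open interval around $t_0$ on which the posterior is positive, and call the set of profiles with $t\in T$ the *branch* of $A$.

Distinct values of $t$ give distinct profiles. At both ends of $T$ some weight tends to zero, so $\max g-\min g\to\infty$. By continuity and compactness, the condition $t\in T$ is stable under small changes of $(A,t)$. The rest of the proof has four steps.

*Step 1: The branch depends only on the values of $A$.* Let $p$ be a positive posterior, and partition $X$ into $S$ and single states. Prescribe the mean $t_S=\sum_{i\in S}w_i^SA_i$ on $S$, and take $M$ from $w$. These data imply $\langle A\rangle=t$ and are satisfied by $p$. By (R) and Axiom IV, $p^S$ is the posterior on $S$ for the mean $t_S$.

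If $A$ is constant on $S$, Axiom V shows that $g$ is constant there. Thus $g_i$ is a function of $A_i$. If $A$ is not constant on $S$, restriction maps the branch into the branch on $S$, because $t_S$ varies continuously from its prior value.

Suppose that $A$ takes all its values on $S$. Restriction is then injective and preserves $\max g-\min g$. The map $t\mapsto t_S$ is thus strictly monotone and leaves every compact subinterval at both ends, so it is onto.

Two systems on which the observable has the same set $V$ of values can be placed side by side in a disjoint union. They consequently have the same branch $C(V)$, regarded as a set of functions on $V$. Invertible affine changes of $A$ do not alter the family of constraints, and so merely transport $C(V)$.

*Step 2: The difference of two members of $C(V)$ is monotone on $V$.* Use a uniform prior. Replace each state $i$ by $n_i\ge1$ copies, again with a uniform prior. By Step 1, the profiles are unchanged, and their new means are

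$$t_n(g)=\frac{\sum_in_ie^{g_i}A_i}{\sum_in_ie^{g_i}}. \tag{24}$$

Hence $t_n$ is injective along the branch, and is strictly monotone in $t$.

To find its direction, deform $A$ linearly into the indicator of its maximum. The observable remains nonconstant along this path. For a small $\epsilon>0$, the mean $t_0+\epsilon$ stays in $T$ throughout. The corresponding difference $t_n(g)-t_n(0)$ is continuous and never zero, and it is positive for the final two-valued observable. Thus $t_n$ increases with $t$.

Letting $n_i=n_j\to\infty$ with the other multiplicities fixed, we find that $g_j-g_i$ is nondecreasing in $t$ whenever $A_j>A_i$. This proves the claim.

In particular, every profile is monotone and is determined by its increment $c=g(\max V)-g(\min V)$. This increment is continuous and nondecreasing in $t$, and diverges at both ends of $T$. It therefore takes every real value.

*Step 3: The form of the profiles.* For $c\ge0$ and $a\in[0,1]$, write the profile of $A=(0,a,1)$ with increment $c$ as $(0,G_c(a),c)$. By restriction, whenever $\{0,1\}\subset V\subset[0,1]$, the member of $C(V)$ with increment $c$ is $G_c$ on $V$.

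By Step 2, $G_c$ is nondecreasing and $|G_c-G_{c'}|\le|c-c'|$. It is also continuous. Indeed, if $a'\to a$ at fixed $t$, the increment $c'$ tends to $c$ and $G_{c'}(a')\to G_c(a)$, so the last bound gives $G_c(a')\to G_c(a)$.

Restriction to a subinterval $[a,b]$, followed by an affine change, yields

$$G_c\big(a+\tau(b-a)\big)=G_c(a)+G_{G_c(b)-G_c(a)}(\tau),\qquad0\le\tau\le1. \tag{25}$$

For $c>0$, the function $G_c$ is strictly increasing. Suppose instead that $[a,b]$, with $a<b$, is a maximal interval of constancy.

- If $b<1$, Eq. (25) on $[a,1]$ and on $[b,1]$ gives $G_c(a+\tau(1-a))=G_c(b+\tau(1-b))$. For small $\tau$, this extends the interval beyond $b$.
- If $a>0$, we similarly obtain $G_c(\tau a)=G_c(\tau b)$. For $\tau$ near one, this extends the interval below $a$.

Hence $[a,b]=[0,1]$, contradicting $c>0$.

Let $f_c$ be the inverse of $G_c$. For $y\ge0$, $d>0$, $y+d\le c$ and $0\le z\le d$, Eq. (25) becomes

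$$f_c(y+z)=f_c(y)+[f_c(y+d)-f_c(y)]\,f_d(z). \tag{26}$$

Setting $y=0$ shows that $f_c=f/f(c)$ for a single continuous, strictly increasing $f$ on $[0,\infty)$ with $f(0)=0$. Equation (26) then reads $f(y+z)=f(y)+k(y)f(z)$ with $k>0$. Symmetry in $y$ and $z$ gives $k=1+bf$ for a constant $b$. If $b=0$, then $f$ is additive. Otherwise $k(y+z)=k(y)k(z)$. In either case, continuity gives

$$f(z)\propto u_\alpha(e^z) \tag{27}$$

for one real $\alpha$, common to all systems.

It follows that every nonconstant $g$ lies on the branch of the observable $u_\alpha(e^g)$. Regard $J$ and $D=D_\alpha[w\|R^\theta]$ as functions of $w$. By Eq. (14), and by Axiom V when $w=R^\theta$, we have shown:

(T) Every positive $w$ minimizes $J$ on its tangent set $\{w'\in\Sigma:\nabla D(w)\cdot(w'-w)=0\}$.

*Step 4: Arbitrary data.* Let $w^*$ minimize $D$ under the data. If $w^*$ is positive, the constraint set lies in its tangent set, and $w^*$ is the posterior by (T).

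It remains to treat minimizers with a cutoff. These can occur only for $\alpha>0$ and with at least three states. We first show:

(M) $J$ is nondecreasing along any segment of positive weights on which $D$ has a positive derivative.

Let $w$ be positive, and let $d$ be a direction in $\Sigma$ with $\nabla D(w)\cdot d>0$. Choose a positive $w''\ne w$ in the tangent set of $w$. Strict convexity gives $\nabla D(w'')\cdot(w-w'')<0$. For all small $\epsilon>0$, the quantity $\nabla D(w')\cdot(w+\epsilon d-w')$ is therefore positive at $w'=w$ and negative at $w'=w''$. It vanishes at some $w'$ between them, and two applications of (T) give

$$J(w)\le J(w')\le J(w+\epsilon d). \tag{28}$$

Since $J$ is continuous, (M) follows.

Now let $w\ne w^*$ satisfy the data, let $w^0$ be a positive solution, and put

$$w_\eta(\tau)=(1-\eta)[(1-\tau)w^*+\tau w]+\eta w^0,\qquad0\le\tau\le1. \tag{29}$$

For $0<\eta<1$, let $\tau_\eta$ minimize $D$ on this segment. By (M), $J(w_\eta(\tau_\eta))\le J(w_\eta(1))$. As $\eta\to0$, we have $\tau_\eta\to0$, because $D$ is uniformly continuous and $w^*$ is its unique constrained minimizer. Hence $J(w^*)\le J(w)$, which proves (B).

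**f. The relative entropies $K_q$ and $I_q$**

Suppose that $(W,K_q)$ satisfies Axioms I, II, IV and V. Then $W=P^\theta$, and by (T) the differential of $K_q$ is proportional to that of $J_{\theta,\alpha}$ at every positive $p\ne r$. Writing $p=p_h$ and $x_i=p_i/r_i$, and differentiating with respect to $h_i$, we obtain

$$r_ix_i\,(x_i^{\,q-1}-b)=\lambda\,r_i^\gamma x_i^s\,[u_\alpha(x_i^s)-b']. \tag{30}$$

Here $b=\sum_jp_jx_j^{\,q-1}>0$, and $\lambda$ and $b'$ do not depend on $i$.

Take a uniform prior and four distinct $x_i$. Equation (30) involves only the functions $x^q$, $x$, $x^s$ and $x^{s\alpha}$, the last being replaced by $x^s\ln x$ if $\alpha=1$. By repeated use of Rolle's theorem, a combination of these with four positive zeros vanishes identically. Therefore,

$$\{s,\,s\alpha\}=\{1,\,q\}. \tag{31}$$

Next take three states with $x_1=x_2\ne x_3$ and $r_1\ne r_2$. The left-hand side of Eq. (30) is nonzero for $i=1,2$, and the ratio of these two equations gives $\gamma=1$. Thus $\theta=(1,1)$ or $(q,1)$. Both choices satisfy the axioms by Eq. (12).

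For $I_q$, the left-hand side of Eq. (30) is replaced by

$$r_ix_i\,[r_i^{\,q-1}(x_i^{\,q-1}-1)-b],\qquad b=\sum_jp_j\,(p_j^{\,q-1}-r_j^{\,q-1}). \tag{32}$$

This $b$ is nonzero when $r$ is uniform and $p$ is not. By a small perturbation, we can thus find a four-state system with $b\ne0$, with $x_1=x_2=x_3\ne1$, and with $r_1,r_2,r_3$ distinct. A nontrivial combination of the three powers $r^q$, $r$ and $r^\gamma$ would then have three positive zeros, which is impossible. This proves (D).

**g. Ordinary probabilities of the subsets**

Add Axiom IV′ to the hypotheses of (B). Let $X$ consist of a set $S$, with at least two states, and one further state. Choose any positive $p^S$, and let the data on $S$ be the tangent set of its weights. By (T) and Axiom IV′, the unique minimizer at fixed $m=\sum_{i\in S}p_i\in(0,1)$ has the conditional $p^S$.

At this minimizer, $D$ must be stationary along every smooth curve in the constraint set. Otherwise, (M) would provide a nearby point of that set at which $J$ is no larger.

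In Eq. (17), the conditional relative entropy on $S$ is already stationary. By strict convexity, we can choose $m$ so that the derivative of $D$ with respect to the total weight of $S$ is nonzero. That weight must then be stationary. At fixed $m$, it is a function, with positive derivative, of

$$Z=\sum_{i\in S}(r_i^S)^{\gamma-s}(p_i^S)^s. \tag{33}$$

Hence $Z$ is stationary along the tangent set at every positive $p^S$.

At $p^S=r^S$, all variations are allowed, and a nonuniform $r^S$ gives $\gamma=1$. If $s=1$, the expectation value is the ordinary one. If $s\ne1$, then $Z=1+(s-1)K_s[p^S\|r^S]$. Equation (30) therefore holds with $q=s$, and Eq. (31) gives $\alpha=1/s$. By Eq. (12), the scheme is equivalent to $(P^{(s,1)},K_s)$.

Conversely, both kinds of scheme satisfy Axiom IV′, by Eq. (17) applied to $p$ and $r$. Finally, Axiom III requires exponential posteriors and hence $\alpha=1$, which leaves only the first kind. This proves (E).

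## V. CONCLUDING REMARKS

We have determined all pairs of expectation value and relative entropy that obey the Shore-Johnson axioms. The analysis concerns finite systems, data compatible with a positive distribution, and normalized averages obeying (E1)-(E3). Continuous and quantum systems have not been treated.

Under the strong reading of system independence, an infinite-dimensional family of expectation values is allowed, but all of them lead to exponential distributions. No change of the averaging rule within this class, even with a simultaneous change of entropy, can reconcile a $q$-exponential posterior with that reading. Under the weak reading, power laws survive, and subset independence reduces all possibilities to the three parameters $(s,\gamma,\alpha)$. Axiom IV′ then leaves two one-parameter families, which for a uniform prior and positive index are the two customary formalisms of Eq. (1).

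The conclusion of Ref. [3] is thereby partly strengthened and partly corrected. The rejection of $I_q$ holds for every expectation value in our class. The ordinary expectation value, however, is not excluded: it is the only prior-independent one compatible with $K_q$. For nonuniform priors, the usual normalized $q$-expectation value must be combined with some $J_{(q,q),\alpha}$ instead, and it then violates invariance under splitting of states. The only escort average compatible with $K_q$, apart from the ordinary one, has weights proportional to $p_i^{\,q}r_i^{1-q}$.
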